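\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8.5in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\FVL}{\operatorname{FVL}}
\newcommand{\FBL}{\operatorname{FBL}}
\newcommand{\FpBLp}{\operatorname{FpBL}^{(p)}}
\newcommand{\FrBLr}{\operatorname{FrBL}^{(r)}}

\title[The free $p$-convex $p$-Banach lattice]{A short construction of the free $p$-convex $p$-Banach lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Salguero-Alarc\'on, Tradacete and
Trejo-Arroyo that every $p$-natural quasi-Banach space $E$, $0<p\le 1$, generates
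a free $p$-convex $p$-Banach lattice, and we represent this lattice through
operators from $E$ into an $L_p$-space. The proof consists of a formula for the
free quasi-norm and one application of the Hahn--Banach theorem. We also show:
(1) The target $L_p[0,1]$ of the original representation is valid for separable
$E$, but not for every $E$ when $p<1$. (2) The target $L_p([0,1]^\kappa)$ with
$\kappa=\dens E$ is always valid, and $\kappa$ cannot be lowered in general.
(3) The embedding of the free vector lattice and the automatic extension of
operators hold regardless of the density of $E$.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-Banach space may have no nonzero continuous functionals, so constructions
based on duality seldom survive the loss of local convexity \cite{KPR,Kalton}.
Lattice $p$-convexity makes up for part of this loss. It is an inequality between
sums of $p$-th powers, and separation arguments can still be applied to such sums.

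Free objects are a good test of this principle. Free vector lattices were described
by Baker and Bleier \cite{Baker,Bleier}. De Pagter and Wickstead \cite{dPW}
constructed the free Banach lattice over a set, and Avil\'es, Rodr\'iguez and
Tradacete \cite{ART} the free Banach lattice $\FBL[E]$ over a Banach space, as a
lattice of functions on $E^*$. The $p$-convex version, for $p\ge1$, is studied in
\cite{JLTTT,OTTT}. Existence can also be proved by means of a maximal seminorm
\cite{Troitsky,JLTTT}, although this gives no representation.

The range $0<p<1$ was opened by Salguero-Alarc\'on, Tradacete and Trejo-Arroyo
\cite{STT}. Their main result \cite[Theorem 4.3]{STT} is that every $p$-natural
space $E$ generates a free $p$-convex $p$-Banach lattice $\FpBLp[E]$, which they
construct as a lattice of functions on the unit ball of $\mathcal L(E,L_p[0,1])$.
Their argument analyses the target lattice in the universal property. That lattice
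is convexified and mapped into $L_1$-spaces by Kakutani's theorem. These spaces are
classified by Maharam's theorem and reduced to $L_1[0,1]$ through finite sets of
coordinates, and then the convexification is undone. The first steps follow the
classical representation of $p$-convex Banach lattices, surveyed in \cite{GS}.

Our purpose is to give a proof that needs none of these steps. We measure a
lattice-linear expression $f$ by the cheapest way of dominating $|f|^p$ by a sum
$\sum_k|\delta_{e_k}|^p$. The estimate required by the universal property is then
just the definition of $p$-convexity. The Hahn--Banach theorem, applied on the level
set $\{|f|=1\}$, provides a contraction from $E$ into an $L_p$-space at which the
estimate is attained. Both ideas have precedents. Our formula is the $p$-convex
analogue of the one used for the free $p$-Banach lattice in \cite[Remark 3.3]{STT},
where it is traced to Turpin. The separation argument is of the kind introduced by
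Pietsch \cite{Pietsch} and Maurey \cite{Maurey}; for Pietsch domination in free
Banach lattices, see \cite{JLTTT}.

One point in \cite{STT} needs a correction. We prove the existence theorem exactly
as stated there, and the representation by operators into $L_p[0,1]$ for all
separable spaces and some others. However, that representation is \emph{false} for
certain nonseparable spaces when $p<1$: they have no nonzero operator into
$L_p[0,1]$. For general $E$ we prove it with $[0,1]^{\dens E}$ in place of $[0,1]$,
and we show that no smaller cube works for all spaces of that density.

The paper is arranged as follows. Section \ref{sec:2} collects definitions and two
standard facts. The proof of the main theorem occupies Sections \ref{ssec:dom} and
\ref{ssec:rep}, and Section \ref{ssec:interval} discusses when $L_p[0,1]$ suffices.
Section \ref{sec:4} recovers, for spaces of any density, the consequences that
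\cite{STT} draws for general $E$. No result of \cite{STT} is used in our proofs.

\section{Preliminaries}\label{sec:2}

All spaces are real, and $0<p\le1$. Operators and lattice homomorphisms between
quasi-normed spaces are linear and bounded. We write $\dens E$ for the least
infinite cardinal $\kappa$ such that $E$ has a dense subset of size at most $\kappa$.

\subsection{Convexity conditions}
A \emph{$p$-Banach space} is a quasi-Banach space in which
$\|x+y\|^p\le\|x\|^p+\|y\|^p$. It is a \emph{$p$-Banach lattice} if it is also a
vector lattice in which $|x|\le|y|$ implies $\|x\|\le\|y\|$.

Let $\mathcal H_n$ be the lattice of continuous positively homogeneous functions on
$\R^n$. Given $x_1,\dots,x_n$ in a $p$-Banach lattice $X$, the Yudin--Krivine
calculus is the unique lattice homomorphism $h\mapsto h(x_1,\dots,x_n)$ from
$\mathcal H_n$ to $X$ that sends the $k$-th coordinate to $x_k$ (see
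\cite[1.d]{LT}, and \cite[Section 2]{JLTTT} for uniformly complete vector lattices).
By uniqueness, it commutes with lattice homomorphisms and with linear substitutions,
and it acts pointwise in $L_p(\mu)$. The lattice $X$ is \emph{$p$-convex} if, for
some $M$ and all finite families in $X$,
\[
 \Big\|\Big(\sum_k|x_k|^p\Big)^{1/p}\Big\|\le M\Big(\sum_k\|x_k\|^p\Big)^{1/p}.
\]
The least such $M$ is denoted $M^{(p)}(X)$. It equals $1$ for $L_p(\mu)$, hence also
for $\ell_\infty$-sums of such spaces and their nonzero closed sublattices.

\begin{defi}
A quasi-Banach space $E\neq\{0\}$ is \emph{$p$-natural} if it embeds linearly and
isometrically into a $p$-Banach lattice $X$ with $M^{(p)}(X)=1$.
\end{defi}

\begin{defi}\label{def:free}
A \emph{free $p$-convex $p$-Banach lattice} over $E$ is a $p$-Banach lattice
$\FpBLp[E]$ with $p$-convexity constant $1$, together with a linear isometry
$\phi\colon E\to\FpBLp[E]$, that has the following property. For each operator $T$
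from $E$ to a $p$-convex $p$-Banach lattice $X$ there is exactly one lattice
homomorphism $\widehat T\colon\FpBLp[E]\to X$ with $\widehat T\phi=T$, and
$\|\widehat T\|\le M^{(p)}(X)\|T\|$.
\end{defi}

\subsection{Free vector lattices}
Let $E^\sharp$ be the algebraic dual of $E$, and put $\delta_e(\xi)=\xi(e)$ for
$e\in E$ and $\xi\in E^\sharp$. The \emph{free vector lattice} $\FVL[E]$ is the
sublattice of $\R^{E^\sharp}$ generated by the functions $\delta_e$. Each of its
elements has the form $f=h(\delta_{x_1},\dots,\delta_{x_m})$ with $x_k\in E$ and
$h\in\mathcal H_m$.

If $T$ is a linear map from $E$ to a $p$-Banach lattice and $g,h\in\mathcal H_n$, then
\begin{equation}\label{eq:transfer}
 g(\delta_{e_1},\dots,\delta_{e_n})\le h(\delta_{e_1},\dots,\delta_{e_n})
 \ \Longrightarrow\ g(Te_1,\dots,Te_n)\le h(Te_1,\dots,Te_n).
\end{equation}
Indeed, after expanding the $e_k$ in a basis of their span we may assume that they
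are linearly independent. Then $(\xi(e_k))_k$ ranges over all of $\R^n$, and the
hypothesis says that $g\le h$. Consequently, for
$f=h(\delta_{x_1},\dots,\delta_{x_m})\in\FVL[E]$, the element
\[
 f(T):=h(Tx_1,\dots,Tx_m)
\]
is well defined, and $f\mapsto f(T)$ is a lattice homomorphism with $\delta_e(T)=Te$.

\subsection{Copies of random variables}
The cube $[0,1]^I$ carries the product of Lebesgue measures. When $I$ is countably
infinite it is isomorphic to $[0,1]$ as a probability space, and we identify the
two. The next lemma is the usual conditional quantile construction; compare
\cite[Theorem 6.10]{Kallenberg}.

\begin{lemma}\label{lem:copy}
For every family $(z_i)_{i\in I}$ of real random variables there is a family
$(z_i')_{i\in I}$ on $[0,1]^I$ with the same finite-dimensional distributions.
\end{lemma}

\begin{proof}
Well-order $I$. Let $G_i(\,\cdot\mid y)$ be a regular conditional distribution
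function of $z_i$ given $(z_j)_{j<i}=y$, and define recursively
\[
 z_i'(t)=\inf\big\{s\in\R: G_i\big(s\mid (z'_j(t))_{j<i}\big)\ge t_i\big\}
\]
if $0<t_i<1$, and $z_i'(t)=0$ otherwise. The variables $z_j'$, $j<i$, are
independent of the uniform variable $t_i$. So $G_i$ is also the conditional
distribution function of $z_i'$ given them. By induction, $(z'_j)_{j\le i}$ and
$(z_j)_{j\le i}$ have the same law on the product $\sigma$-algebra.
\end{proof}

\section{The free $p$-convex $p$-Banach lattice}\label{sec:3}

\subsection{A formula for the free quasi-norm}\label{ssec:dom}
For $f\in\FVL[E]$, set
\[
 \rho_p(f)=\inf\Big\{\Big(\sum_{k=1}^n\|e_k\|^p\Big)^{1/p}:\
 e_1,\dots,e_n\in E,\ \ |f|^p\le\sum_{k=1}^n|\delta_{e_k}|^p\ \text{ on }E^\sharp\Big\}.
\]
This is finite, because $|h(\delta_{x_1},\dots,\delta_{x_m})|$ is at most a multiple
of $\max_k|\delta_{x_k}|$. Clearly $\rho_p(\lambda f)=|\lambda|\rho_p(f)$ and
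$\rho_p(\delta_e)\le\|e\|$.

\begin{prop}\label{prop:key}
Let $E$ be a quasi-Banach space and $f\in\FVL[E]$.
\begin{itemize}
\item[\textit{i)}] Every operator $T$ from $E$ to a $p$-convex $p$-Banach lattice
$X$ satisfies $\|f(T)\|\le M^{(p)}(X)\,\|T\|\,\rho_p(f)$.
\item[\textit{ii)}] There are a probability measure $\mu$ and an operator
$S\colon E\to L_p(\mu)$ with $\|S\|\le1$ and $\|f(S)\|_p=\rho_p(f)$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{i)} If $|f|^p\le\sum_k|\delta_{e_k}|^p$, then \eqref{eq:transfer} and
$p$-convexity give
\[
 \|f(T)\|\le\Big\|\Big(\sum_k|Te_k|^p\Big)^{1/p}\Big\|
 \le M^{(p)}(X)\,\|T\|\Big(\sum_k\|e_k\|^p\Big)^{1/p}.
\]

\textit{ii)} If $\rho_p(f)=0$, take $S=0$. Otherwise we may assume $\rho_p(f)=1$.
Let $A=\{\xi\in E^\sharp:|f(\xi)|=1\}$, and let $K$ be the closure of $A$ in the
compact space $[-\infty,\infty]^E$. For $g\in C(K)$, put
\[
 Q(g)=\inf\Big\{\sum_{k=1}^n\|e_k\|^p:\
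 g(\xi)\le\sum_{k=1}^n|\xi(e_k)|^p\ \text{ for all }\xi\in A\Big\}.
\]
By homogeneity, the inequality $|f|^p\le\sum_k|\delta_{e_k}|^p$ holds on $E^\sharp$
as soon as it holds on $A$. Hence $Q(\mathbf 1)=\rho_p(f)^p=1$. Rescaling and
concatenating the families $(e_k)$ shows that $Q$ is finite and sublinear, and
$Q(g)=0$ when $g\le0$. By the Hahn--Banach theorem there is a linear functional on
$C(K)$ that is dominated by $Q$ and takes the value $1$ at $\mathbf 1$. It is
positive, so it is given by a probability measure $\mu$ on $K$.

Define $(Se)(\xi)=\xi(e)$ for $e\in E$ and $\xi\in K$. For each $N\in\mathbb N$ the
function $\min(|Se|^p,N)$ is continuous on $K$, and
\[
 \int_K\min(|Se|^p,N)\,d\mu\le Q\big(\min(|Se|^p,N)\big)\le\|e\|^p.
\]
Thus $\|Se\|_p\le\|e\|$, and in particular $Se$ is finite almost everywhere. Write
$f=h(\delta_{x_1},\dots,\delta_{x_m})$, and fix $e,e'\in E$ and $a\in\R$. The
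identities
\[
 \xi(ae+e')=a\xi(e)+\xi(e'),\qquad |h(\xi(x_1),\dots,\xi(x_m))|=1
\]
hold on $A$. By continuity they hold at each $\xi\in K$ where the finitely many
coordinates involved are finite, hence almost everywhere. The first says that
$S\colon E\to L_p(\mu)$ is linear. The second gives $\|f(S)\|_p=1$.
\end{proof}

\subsection{Representation of $\FpBLp[E]$}\label{ssec:rep}
Fix an infinite set $I$ and write $L=L_p([0,1]^I)$. Let $B$ be the closed unit ball
of $\mathcal L(E,L)$, with the topology of pointwise convergence. The bounded,
continuous, positively homogeneous maps from $B$ to $L$ form a closed sublattice
$C^b_{ph}(B,L)$ of $\ell_\infty(B,L)$. Define a lattice homomorphism
\[
 J\colon\FVL[E]\longrightarrow C^b_{ph}(B,L),\qquad (Jf)(S)=f(S),
\]
and put $\phi(e)=J\delta_e$, so that $\phi(e)(S)=Se$. Let $F_I[E]$ be the closure of
the range of $J$, that is, the closed sublattice generated by $\phi(E)$. For
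countable $I$ we have $L=L_p[0,1]$, and $F_I[E]$ is the lattice considered in
\cite{STT}.

\begin{thm}\label{thm:main}
Let $E$ be a $p$-natural quasi-Banach space. Then $\FpBLp[E]$ exists. More
precisely, if $|I|\ge\dens E$, then $(F_I[E],\phi)$ is a free $p$-convex $p$-Banach
lattice over $E$, and
\begin{equation}\label{eq:norm}
 \|Jf\|=\rho_p(f)\qquad\text{for all }f\in\FVL[E].
\end{equation}
\end{thm}

\begin{proof}
Proposition \ref{prop:key}\,\textit{i)} with $X=L$ gives $\|Jf\|\le\rho_p(f)$. For
the converse, write $f=h(\delta_{x_1},\dots,\delta_{x_m})$ and take $S$ as in
Proposition \ref{prop:key}\,\textit{ii)}. Since $\dens S(E)\le|I|$, there is a dense
family $(z_i)_{i\in I}$ in $S(E)$ that includes $Sx_1,\dots,Sx_m$. Let $(z_i')$ be
given by Lemma \ref{lem:copy}. The assignment $z_i\mapsto z_i'$ preserves the
$L_p$-norm of every linear combination, so it extends to a linear isometry
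$U\colon S(E)\to L$. Then $US\in B$, and $f(US)$ has the same distribution as
$f(S)$. This proves \eqref{eq:norm}.

Now let $T$ be an operator from $E$ to a $p$-convex $p$-Banach lattice $X$. By
Proposition \ref{prop:key}\,\textit{i)} and \eqref{eq:norm},
\[
 \|f(T)\|\le M^{(p)}(X)\,\|T\|\,\|Jf\|\qquad\text{for all }f\in\FVL[E].
\]
So $Jf\mapsto f(T)$ is well defined, and it extends by continuity to a lattice
homomorphism $\widehat T\colon F_I[E]\to X$ with $\widehat T\phi=T$ and
$\|\widehat T\|\le M^{(p)}(X)\|T\|$. It is unique because $\phi(E)$ generates a
dense sublattice.

As $E$ is $p$-natural, we can choose $T$ isometric with $M^{(p)}(X)=1$. This gives
$\|e\|=\|\widehat T\phi(e)\|\le\|\phi(e)\|\le\|e\|$, so $\phi$ is an isometry.
Finally, $F_I[E]$ has $p$-convexity constant $1$, being a closed sublattice of
$\ell_\infty(B,L)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:copy} serves only to place all the operators on one standard measure
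space. For existence alone it can be skipped: choose
$S_g\colon E\to L_p(\mu_g)$ as in Proposition \ref{prop:key}\,\textit{ii)} for each
$g\in\FVL[E]$, and use $Jf=(f(S_g))_g$, with values in the $\ell_\infty$-sum of the
spaces $L_p(\mu_g)$.
\end{remark}

\subsection{The role of $L_p[0,1]$}\label{ssec:interval}
The size of $I$ entered the proof only through the inequality $\dens S(E)\le|I|$.
This gives the following.

\begin{cor}\label{cor:interval}
Let $E$ be $p$-natural. Theorem \ref{thm:main} holds with $L=L_p[0,1]$ in each of
the following cases:
\begin{itemize}
\item[\textit{i)}] $E$ is separable;
\item[\textit{ii)}] $p=1$;
\item[\textit{iii)}] every finite subset of $E$ lies in the range of a contractive
projection with separable range, as happens for $E=\ell_p(\Gamma)$.
\end{itemize}
\end{cor}

\begin{proof}
It suffices to replace $S$ by a contraction with separable range that agrees with
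$S$ at $x_1,\dots,x_m$. In case \textit{i)}, keep $S$. In case \textit{ii)}, follow
$S$ by the conditional expectation onto the $\sigma$-algebra generated by
$Sx_1,\dots,Sx_m$. In case \textit{iii)}, precede $S$ by a contractive projection
with separable range that fixes $x_1,\dots,x_m$.
\end{proof}

Some hypothesis is needed here. The obstruction goes back to Popov's work on
quotients of $L_p(\mu)$ \cite{Popov}. We include a proof, which uses the averaging
of independent spikes familiar from Roberts' needle points (see \cite{KPR}).

\begin{prop}\label{prop:zero}
Let $0<p<1$ and let $Y$ be a $p$-Banach space with $\dens Y<|\Gamma|$. Then every
operator $T\colon L_p([0,1]^\Gamma)\to Y$ is zero.
\end{prop}

\begin{proof}
Fix a bounded measurable function $x$ and $n\in\mathbb N$. The functions
$u_\gamma(t)=n\mathbf 1_{[0,1/n]}(t_\gamma)$, $\gamma\in\Gamma$, are independent and
identically distributed, with mean $1$ and $\|u_\gamma\|_p=n^{1-1/p}$. Every open
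cover of $Y$ has a subcover of size at most $\dens Y<|\Gamma|$. Hence there is
$y\in Y$ each of whose neighbourhoods contains $T(xu_\gamma)$ for infinitely many
$\gamma$. In particular,
\[
 \|y\|\le\|T\|\,\|x\|_\infty\,n^{1-1/p}.
\]
Choose distinct $\gamma_1,\gamma_2,\dots$ with
$\sum_k\|T(xu_{\gamma_k})-y\|^p\le1$, and let
$v_N=\frac1N\sum_{k\le N}u_{\gamma_k}$. Then $\|T(xv_N)-y\|\le1/N$. On the other
hand $v_N\to1$ in $L_2$, so $xv_N\to x$ in $L_p$. Therefore $Tx=y$. Since $n$ was
arbitrary, $Tx=0$, and the bounded functions are dense.
\end{proof}

\begin{remark}
Let $p<1$, let $\Gamma$ be uncountable, and take $E=L_p([0,1]^\Gamma)$. This space
is $p$-natural and has density $|\Gamma|$. By Proposition \ref{prop:zero},
$F_I[E]=\{0\}$ whenever $|I|<|\Gamma|$, so the condition on $I$ in Theorem
\ref{thm:main} is sharp. In particular $\mathcal L(E,L_p[0,1])=\{0\}$, and the
implication $(i)\Rightarrow(ii)$ of \cite[Proposition 4.1]{STT} fails for this $E$.
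The gap in its proof is the map $g\mapsto g\circ\iota_G$, which restricts an element
of $L_1([0,1]^I)$ to a null set and is therefore not well defined.
\end{remark}

\section{Consequences}\label{sec:4}

Throughout this section $|I|=\dens E$.

\subsection{Characterization of $p$-natural spaces}
The corrected form of \cite[Proposition 4.1]{STT} now follows from the main theorem.

\begin{cor}
A quasi-Banach space $E\neq\{0\}$ is $p$-natural if and only if
$\phi\colon E\to C^b_{ph}(B,L)$ is an isometry, and if and only if $E$ embeds
linearly and isometrically into $\ell_\infty(I,L)$.
\end{cor}

\begin{proof}
Both lattices have $p$-convexity constant $1$, so either condition implies that $E$
is $p$-natural. Conversely, if $E$ is $p$-natural, then $\phi$ is an isometry by
Theorem \ref{thm:main}. Take a dense family $(e_i)_{i\in I}$ in $E$ and
$S_{i,n}\in B$ with $\sup_n\|S_{i,n}e_i\|_p=\|e_i\|$. Then
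$e\mapsto(S_{i,n}e)_{i,n}$ is an isometry into $\ell_\infty(I\times\mathbb N,L)$,
and $|I\times\mathbb N|=|I|$.
\end{proof}

\subsection{Density of $\FVL[E]$ inside $\FpBLp[E]$}
The next statement is \cite[Proposition 4.10]{STT}. Independent sums replace the
induction and the transitivity of $L_p[0,1]$ used there.

\begin{prop}
If $E$ is $p$-natural, then $J$ embeds $\FVL[E]$ as a dense sublattice of
$\FpBLp[E]$.
\end{prop}

\begin{proof}
Only injectivity needs proof. Let $f=h(\delta_{x_1},\dots,\delta_{x_m})\ne0$, with
$x_1,\dots,x_m$ linearly independent. Let $V\subseteq\R^m$ be the union of the
supports of the laws of $(Sx_1,\dots,Sx_m)$, over all probabilities $\mu$ and all
operators $S\colon E\to L_p(\mu)$. If $v,v'\in V$ come from $S,S'$ and $a\in\R$, the
operator $e\mapsto a(Se)(\omega)+(S'e)(\omega')$ into $L_p(\mu\otimes\mu')$ shows
that $av+v'\in V$. So $V$ is a linear subspace. If $(a_k)$ is orthogonal to $V$,
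then every $S$ vanishes at $\sum_k a_kx_k$. Since $\phi$ is injective, all the $a_k$
are zero. Thus $V=\R^m$.

Choose $v$ with $h(v)\ne0$ and an operator $S$ from which $v$ comes. As $h\neq0$
near $v$, we have $f(S)\ne0$. Hence $\|Jf\|=\rho_p(f)>0$ by Proposition
\ref{prop:key}\,\textit{i)}.
\end{proof}

\subsection{Automatic extension properties}
Say that $E$ has \emph{type $q$ with constant $\tau$} if
$\Ex\|\sum_k\varepsilon_ke_k\|^q\le\tau^q\sum_k\|e_k\|^q$ for all finite families in
$E$, where the $\varepsilon_k$ are independent random signs. The next result
recovers \cite[Theorem 5.3 and Corollary 5.5]{STT}. It applies when $E$ is
$q$-natural for some $q\in(r,1]$, and also when $r=1$ and $E$ is a Banach space of
nontrivial type. The computation with stable variables is Maurey's \cite{Maurey},
but no factorization theorem is needed.

\begin{prop}
Let $0<r\le1$ and $r<q\le2$, and let $E$ be $r$-natural and of type $q$ with
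constant $\tau$. There is $C=C(q,r,\tau)$ such that $\rho_r\le\rho_p\le C\rho_r$ for
every $p\in(0,r)$. Hence $\FpBLp[E]$ and $\FrBLr[E]$ are lattice $C$-isomorphic, and
every operator $T$ from $E$ to a $p$-convex $p$-Banach lattice $X$ extends uniquely
to a lattice homomorphism on $\FrBLr[E]$, with norm at most $CM^{(p)}(X)\|T\|$.
\end{prop}

\begin{proof}
By Minkowski's inequality, $L_r(\mu)$ is $p$-convex with constant $1$. So
$\rho_r\le\rho_p$ by Proposition \ref{prop:key}, and $E$ is $p$-natural.

Let $(\theta_k)$ and $(\eta_k)$ be independent sequences of independent standard
symmetric $r$-stable and $q$-stable variables, respectively. Thus
$\sum_k a_k\theta_k$ is distributed as $(\sum_k|a_k|^r)^{1/r}\theta_1$, likewise for
$(\eta_k)$ with exponent $q$, and $\|\theta_1\|_p$ and $\|\eta_1\|_r$ are finite.
Suppose $|f|^r\le\sum_k|\delta_{e_k}|^r$, and take $S$ as in Proposition
\ref{prop:key}\,\textit{ii)} for the exponent $p$. By stability, symmetry and the
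type inequality,
\begin{align*}
 \|\theta_1\|_p^p\,\rho_p(f)^p
 &\le\|\theta_1\|_p^p\int\Big(\sum_k|Se_k|^r\Big)^{p/r}d\mu
 =\Ex\Big\|\sum_k\theta_kSe_k\Big\|_p^p\\
 &\le\Ex\Big\|\sum_k\theta_ke_k\Big\|^p
 \le\tau^p\,\Ex\Big(\sum_k|\theta_k|^q\|e_k\|^q\Big)^{p/q}.
\end{align*}
Computing $\Ex\big|\sum_k\theta_k\eta_k\|e_k\|\big|^p$ in both orders gives
\begin{align*}
 \|\eta_1\|_p^p\,\Ex\Big(\sum_k|\theta_k|^q\|e_k\|^q\Big)^{p/q}
 &=\|\theta_1\|_p^p\,\Ex\Big(\sum_k|\eta_k|^r\|e_k\|^r\Big)^{p/r}\\
 &\le\|\theta_1\|_p^p\,\|\eta_1\|_r^p\Big(\sum_k\|e_k\|^r\Big)^{p/r}.
\end{align*}
Therefore $\rho_p(f)\le\tau\|\eta_1\|_r\|\eta_1\|_p^{-1}\rho_r(f)$. By Jensen's
inequality $\|\eta_1\|_p\ge\exp\Ex\log|\eta_1|$, a bound which is independent of $p$
and positive because $\eta_1$ has a bounded density. The remaining assertions follow
from Theorem \ref{thm:main}.
\end{proof}

\section{Final remarks and an open question}

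\subsection{A local formula}
The space $L_p[0,1]$ determines the free quasi-norm of every $p$-natural space $E$,
provided that operators are only required to be defined locally. For
$f=h(\delta_{x_1},\dots,\delta_{x_m})\in\FVL[E]$,
\[
 \rho_p(f)=\inf_G\ \sup\big\{\|f(S)\|_p:\ S\in\mathcal L(G,L_p[0,1]),\ \|S\|\le1\big\},
\]
where $G$ ranges over the finite-dimensional subspaces of $E$ that contain
$x_1,\dots,x_m$. Indeed, each domination of $f$ involves finitely many vectors, and
each element of $G^\sharp$ extends to an element of $E^\sharp$. So $\rho_p(f)$ is the
infimum of the same quantity computed in the spaces $G$, to which Corollary
\ref{cor:interval}\,\textit{i)} applies.

\subsection{Projectivity}
The study of projectivity in \cite[Section 6]{STT} uses the representation only for
$E=\ell_p(\Gamma)$. By Corollary \ref{cor:interval}\,\textit{iii)}, it is not
affected by the correction above.

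\subsection{Banach spaces}
Let $E$ be a nonseparable Banach space and $p<1$. Then $\phi$ is an isometry already
for $L=L_p[0,1]$, because $E^*$ is norming. We do not know whether \eqref{eq:norm}
always holds for this choice of $L$.

\end{document}
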